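# Infinitely many self-similar gelation profiles for a single coagulation kernel of product type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Smoluchowski's coagulation equation with the kernel $K(x,y)=(xy)^\lambda$, for which gelation occurs if $\lambda>1/2$. The approach to the gelation time is expected to be self-similar, with a positive profile that decays exponentially and behaves like $x^{-\tau}$ near the origin. These requirements are expected to single out one exponent $\tau$. We prove that such profiles exist for every $\lambda>1/2$ sufficiently close to $1/2$, and that the exponent is not unique: each of these kernels has profiles $\varphi_n$, $n\in\mathbb N$, with pairwise different exponents $\tau_n$. A rescaled Laplace transform of $\varphi_n$ has exactly $n$ excursions above a fixed level. Moreover $\tau_n=\lambda+\frac32+o(2\lambda-1)$ as $\lambda\to1/2$, uniformly in $n$.

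## 1. Introduction

The coagulation equation
$$\partial_tf(t,x)=\frac12\int_0^xK(x-y,y)f(t,x-y)f(t,y)\,dy-f(t,x)\int_0^\infty K(x,y)f(t,y)\,dy\tag{1.1}$$
with $K(x,y)=(xy)^\lambda$ and $\frac12<\lambda\le1$ has been a standard model of the sol-gel transition since the work of Hendriks, Ernst and Ziff [HEZ]. Its solutions lose mass to clusters of infinite size after a finite time $T$; see Jeon [Je] and Escobedo, Mischler and Perthame [EMP]. Scaling theory [DE, Ly] predicts that, as $t\to T$, they are described by self-similar solutions
$$f(t,x)=s(t)^{-\tau}\varphi\big(x/s(t)\big),\qquad s(t)=\big(\sigma(T-t)\big)^{-1/\sigma},\qquad\sigma=1+2\lambda-\tau .\tag{1.2}$$
Dimensional analysis does not determine $\tau$. It is a nonlinear eigenvalue, to be chosen so that $\varphi$ is nonnegative, decays rapidly at infinity and behaves like $x^{-\tau}$ at zero. The basic problem is whether such an eigenvalue exists and whether it is unique.

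For $\lambda=1$ the equation is explicitly solvable and the only eigenvalue is $\tau=5/2$; see Menon and Pego [MP]. For $\lambda<1$ the value $\tau=\lambda+\frac32$ was proposed in [HEZ, DE], but it is contradicted by the simulations of Lee [Le]. Breschi and Fontelos [BF] treated $\lambda$ close to $1$ by perturbing the solvable case. For the diagonal kernel, Bonacini, Niethammer and Velázquez [BNV] state the expectation that exactly one exponent is admissible, and they prove this picture for large homogeneity.

Eggers and Fontelos [EF] continued the solution numerically from $\lambda=1$ and found that the branch ends at $\lambda\approx0.5214$. The second branch which they computed near $\lambda=1/2$ violates the condition at zero. To our knowledge, no admissible profile was known for $\lambda$ close to $1/2$, and no gelling kernel was known to admit two exponents.

In this paper we answer both questions for all $\lambda>1/2$ close to $1/2$. Admissible profiles exist, and they exist for infinitely many exponents.

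Three obstacles have to be dealt with. The first is that the profile equation couples each size to both smaller and larger sizes, so it is not an initial value problem. We take Laplace transforms, as in [BF, EF], and reduce the result exactly to an ODE in $\mathbb R^3$. The reduction uses a frequency condition of the kind introduced by Smith [Sm] and Miklavčič [Mi]; see also [An].

The second is that the limit $\lambda\to1/2$ is singular. The orbits we need are canards in the sense of [BCDD, KS]: they pass from an attracting slow curve through a fold onto an unstable one. Near the attracting curve the flow spirals. This reflects the oscillating waves that Herrmann, Niethammer and Velázquez [HNV, NV] found numerically and formally for kernels of homogeneity one. That spiralling can produce multiple pulses is an idea familiar from Evans, Fenichel and Feroe [EFF]. Here it occurs along the slow curve and not at the equilibrium.

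The third is that a solution of the transformed equation is not obviously the transform of a nonnegative function. We prove this by a comparison argument for all its derivatives.

The paper is organized as follows. Section 2 contains the main theorem. In Section 3 we pass to the ODE and formulate the corresponding result, Theorem 3.3. Section 4 provides estimates for a single loop of an orbit, and Section 5 combines them in a shooting argument. The limit problem $\lambda=1/2$ is analysed in Appendix A. The two propositions on which the transformation rests are proved in Appendix B.

## 2. Statement of results

We write $\varepsilon=2\lambda-1$ and use (1.1) in its conservative form, which says that the mass in clusters larger than $x$ grows by the mass flux through $x$. For a measurable function $\varphi\ge0$ on $(0,\infty)$ put
$$M(x)=\int_x^\infty y\varphi(y)\,dy,\qquad J(x)=\int_0^x\!\!\int_{x-y}^\infty y\,(yz)^\lambda\varphi(y)\varphi(z)\,dz\,dy .$$
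Then (1.2) is a solution if and only if
$$x^2\varphi(x)=(\tau-2)M(x)+J(x)\qquad\text{for a.e. }x>0 .\tag{2.1}$$
We call a solution of (2.1) with $2<\tau<2+\varepsilon$ an *admissible profile with exponent $\tau$* if the following holds:

- **(P1)** $\varphi>0$ a.e., and $\int_1^\infty e^{cx}\varphi(x)\,dx<\infty$ for some $c>0$.
- **(P2)** $x^{\tau-2}M(x)$ has a finite positive limit as $x\to0$.

Condition (P2) is the integrated form of $\varphi(x)\sim Cx^{-\tau}$.

**Theorem 2.1.** *There are $\varepsilon_0>0$ and $v_\flat>0$ such that for every $\lambda$ with $0<\varepsilon<\varepsilon_0$ there exist numbers $\tau_n$ and functions $\varphi_n$, $n\in\mathbb N$, with the following properties:*

*(i) $\varphi_n$ is an admissible profile with exponent $\tau_n$.*

*(ii) $\tau_n\ne\tau_k$ for $n\ne k$.*

*(iii) $\sup_n|\tau_n-\lambda-\frac32|=o(\varepsilon)$ as $\varepsilon\to0$.*

*(iv) The set of all $q>0$ with $q^{-\lambda}\int_0^\infty x^\lambda(1-e^{-qx})\varphi_n(x)\,dx>v_\flat$ has exactly $n$ components.*

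**Remark 2.2.** a) Equation (2.1) is invariant under $\varphi\mapsto\mu^{1+2\lambda}\varphi(\mu\,\cdot)$. This scaling does not change $\tau$, so the $\varphi_n$ are pairwise inequivalent.

b) For the corresponding solutions (1.2), the moment of order $k\ge2$ is finite for $t<T$ and blows up like $s(t)^{k+1-\tau_n}$. By (P2), the mass above $x$ converges to a positive multiple of $x^{2-\tau_n}$ as $t\to T$. Thus different $n$ give different growth laws $s(t)$ and different distributions at the gelation time.

c) By (iii), the classical value $\lambda+\frac32=2+\frac\varepsilon2$ is correct to first order in $\varepsilon$ for these profiles.

d) We make no claim about the dynamical stability of the $\varphi_n$. The number $\varepsilon_0$ comes from compactness arguments and is not explicit.

## 3. Transforming the problem

We use a shooting parameter $\alpha\in[\frac14,\frac34]$ and set
$$a=\tau-2=\alpha\varepsilon,\qquad\sigma=(1-\alpha)\varepsilon .$$
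From now on $t=\log q$, where $q$ is the Laplace variable, and $\partial=d/dt$. For bounded functions $u$ on $\mathbb R$, $\mu>0$ and $j\in\mathbb N_0$ we define
$$(\mu+\partial)^{-1}u(t)=\int_0^\infty e^{-\mu s}u(t-s)\,ds,\qquad\mathcal A=1+\lambda(\lambda+\partial)^{-1},$$
$$\mathcal K_ju(t)=\frac1{\Gamma(1-\lambda)}\int_0^\infty e^{-(j+1-\lambda)s}(1-e^{-s})^{-\lambda}u(t+s)\,ds .$$
These operators commute and preserve positivity. Since $\mathcal K_j$ multiplies $e^{wt}$ by $\Gamma(j+1-\lambda-w)/\Gamma(j+2-2\lambda-w)$, we have
$$(j+1-\lambda-\partial)\,\mathcal K_j=\mathcal K_{j+1}\,(j+2-2\lambda-\partial).\tag{3.1}$$

The transformed profile equation is the system
$$v=\mathcal A\mathcal K_0\big(b+\tfrac12v^2\big),\qquad b'=\tfrac a2v^2-\sigma b .\tag{3.2}$$
For $\varepsilon>0$ its bounded solutions satisfy
$$v=\tfrac12\mathcal T_0(v^2),\qquad\text{where }\ \mathcal T_j=\mathcal A\big(1+a(\sigma+\partial)^{-1}\big)\mathcal K_j .\tag{3.3}$$
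Each $\mathcal T_j$ is the convolution with a positive integrable kernel, and these kernels decrease strictly with $j$.

**Proposition 3.1.** *Let $\frac12<\lambda<1$, and let $(v,b)$ be a bounded $C^1$ solution of (3.2) on $\mathbb R$ with $v>0$ and $v'\le(1-\lambda)v$. Assume that $v=O(e^{\theta t})$ as $t\to-\infty$ for every $\theta<1-\lambda$, and that $v=O(e^{-\theta t})$ as $t\to\infty$ for every $\theta<\sigma$. Then there is an admissible profile $\varphi$ with exponent $2+a$ such that*
$$v(\log q)=q^{-\lambda}\int_0^\infty x^\lambda(1-e^{-qx})\varphi(x)\,dx .$$

Next we reduce (3.2) to an ODE. Write $(1-z)^{-\lambda}=\sum_{j\ge0}d_jz^j$. The symbol of $\mathcal A\mathcal K_0$ is
$$m(w)=\frac{2\lambda+w}{\lambda+w}\,\frac{\Gamma(1-\lambda-w)}{\Gamma(2-2\lambda-w)}=\frac{c_-}{\lambda+w}+\sum_{j\ge0}\frac{c_j}{j+1-\lambda-w},\tag{3.4}$$
where
$$c_-=\frac{\lambda}{\Gamma(2-\lambda)},\qquad c_j=\frac{j+1+\lambda}{j+1}\,\frac{d_j}{\Gamma(1-\lambda)} .$$
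We set $k(s)=\sum_{j\ge1}c_je^{-(j+1-\lambda)s}$ and truncate the nonlinearity:
$$\bar v=\tfrac79\sqrt\pi,\qquad N(v)=\int_0^v\min\{s_+,\bar v\}\,ds .$$
Thus $N(v)=v^2/2$ on $[0,\bar v]$. Separating the two leading poles in (3.4) leads to the following system, in which $R=b+N(v)$:
$$\begin{aligned}&p_-'=-\lambda p_-+c_-R,\qquad p_+'=(1-\lambda)p_+-c_0R,\qquad b'=aN(v)-\sigma b,\\&v(t)=p_-(t)+p_+(t)+\int_0^\infty k(s)R(t+s)\,ds .\end{aligned}\tag{3.5}$$
We write $\xi=(p_-,p_+,b)$ and
$$\Phi_\varepsilon(v)=\frac v{m(0)}-N(v),\qquad g=b-\Phi_\varepsilon(v).$$

**Proposition 3.2.** *For all sufficiently small $\varepsilon\ge0$ the following holds.*

*(i) For every $\xi(0)\in\mathbb R^3$, system (3.5) has exactly one solution on $[0,\infty)$ with $e^{-t}v\in L^2$. These solutions are the trajectories of a globally Lipschitz vector field $F$ on $\mathbb R^3$, and $v(t)=V(\xi(t))$ for a function $V$.*

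*(ii) The maps $F$, $V$ and $\dot V=DV\cdot F$ are $C^1$ in $\xi$. They and their derivatives are continuous in $(\xi,\varepsilon,\alpha)$.*

*(iii) We have $g=L\cdot F$ for a row vector $L$ that is continuous in $(\xi,\varepsilon,\alpha)$.*

*(iv) Every orbit of $F$ that is bounded on $\mathbb R$ satisfies $v=\mathcal A\mathcal K_0(b+N(v))$.*

Both propositions are proved in Appendix B. They reduce Theorem 2.1 to the following statement.

**Theorem 3.3.** *There is $v_\flat>0$ such that for every small $\varepsilon>0$ there are pairwise different numbers $\alpha_n$, $n\in\mathbb N$, with the following properties:*

*(i) For $\alpha=\alpha_n$ the field $F$ has an orbit homoclinic to $0$, and along it $\{t:v(t)>v_\flat\}$ has exactly $n$ components.*

*(ii) Along this orbit $0<v<\bar v$ and $v'\le(1-\lambda)v$.*

*(iii) $\sup_n|\alpha_n-\frac12|\to0$ as $\varepsilon\to0$.*

## 4. A priori estimates

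We first describe the case $\varepsilon=0$, in which $b$ is a first integral. Put $\Phi=\Phi_0$. This concave function attains its maximum $b_f$ at $v_f=1/(2\sqrt\pi)$ and vanishes at $0$ and $2v_f$. The equilibria of $F$ form a $C^1$ curve $\mathcal S=\{\xi_*(v):v\in\mathbb R\}$, on which $V=v$ and $b=\Phi(v)$. Let $Q(v)$ be the $2\times2$ Jacobian of $F$ at $\xi_*(v)$ within the plane $b=\mathrm{const}$. For $0\le\beta<b_f$ let $v_-(\beta)<v_+(\beta)$ be the two solutions of $\Phi(v)=\beta$. The next result is proved in Appendix A.

**Proposition 4.1.** *Let $\varepsilon=0$.*

*(i) There is $v_*\in(v_f,2v_f)$ such that for $v<v_*$ the eigenvalues of $Q(v)$ are real and satisfy $w_2<\min\{0,w_1\}$ and $w_1=\rho(v)\Phi'(v)$, with a continuous function $\rho>0$. The eigenvector $\mathbf e(v)$ for $w_1$ can be normalized by $DV\cdot\mathbf e=1$.*

*(ii) For $v_f<v\le2v_f$ both eigenvalues have negative real part. For $v=2v_f$ they are not real.*

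*(iii) For $0\le\beta<b_f$ let $X_\beta$ be the branch of the unstable manifold of the saddle $\xi_*(v_-(\beta))$ along which $v$ initially increases. Then $X_\beta$ converges to the sink $\xi_*(v_+(\beta))$, and along it $0<v\le\frac34\sqrt\pi$ and $v'<v/2$.*

In what follows we fix small constants in the order $r,\varkappa,\eta,\delta$, and we take $\varepsilon>0$ small last. The letters $c,C$ denote positive constants independent of $\varepsilon$ and $\delta$. Constants named $C_0$ are also independent of $r$. The symbol $o(1)$ refers to $\varepsilon\to0$ and is uniform in $\alpha$ and in the solutions considered.

We restrict $\alpha$ to $I_0=[\frac{1-r}2,\frac{1+r}2]$ and write
$$b'=\varepsilon\zeta,\qquad\zeta=\alpha N(v)-(1-\alpha)b .$$
On the part of $\mathcal S$ where $0\le v\le2v_f$ we have
$$\zeta=\tfrac12v(v-v_c),\qquad v_c=2(1-\alpha)v_f,\qquad|v_c-v_f|<r/3 .\tag{4.1}$$

Choose $v_\flat\in(0,v_f/2)$ and then $\beta_0>0$ so small that each $X_\beta$ with $0\le\beta\le\beta_0$ crosses $\{v=v_\flat\}$ exactly once, and transversally. We denote the crossing point by $X_\beta(0)$. A solution with $\xi(0)=X_\beta(0)+o(1)$ will be called a *jump from level $\beta$*. Finally, let $\Sigma$ be the plane $\{b=\Phi(v_f+r)\}$.

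**Lemma 4.2.** *The following holds if $\beta_0$ is small and $\Phi(2\delta)\le\beta_0$.*

*(i) Until $b$ reaches $\Phi(v_f+r/2)$, a jump from level $\beta$ stays within $o(1)$ of $X_\beta\cup\xi_*([v_f+r/2,2v_f])$. It crosses $\Sigma$ transversally at a point $\xi_\Sigma$. From there until $b=\Phi(v_f+r/2)$ we have*
$$b'\ge c\varepsilon,\qquad\frac{d\xi}{db}=\frac{\xi_*'(v)}{\Phi'(v)}+o(1).$$

*(ii) Let $I\subset I_0$ be an interval on which $\alpha=\frac12+o(1)$. Let $\xi^0$ and $\xi^1$ be jumps from the levels $0$ and $\beta(\alpha)$ that depend continuously on $\alpha\in I$, where $\beta(I)=[\Phi(\delta),\Phi(2\delta)]$. Then for each of the two signs there is an $\alpha\in I$ with*
$$\xi^1_\Sigma-\xi^0_\Sigma=\pm\nu\,\mathbf e(v_f+r),\qquad\nu\ge e^{-C/\varepsilon}.\tag{4.2}$$

*Proof.* (i) On bounded time intervals the solution converges to $X_\beta$. The arc $\xi_*([v_f+r/2,2v_f])$ consists of hyperbolic sinks of the planar systems, and $\zeta\ge c$ on it by (4.1). Hence Tikhonov's theorem shows that the solution follows this arc, with $b'\ge c\varepsilon$.

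Along the arc, $Y=d(p_-,p_+)/db$ satisfies
$$Y'=(D_pF_p-\zeta'/\zeta)\,Y+\partial_bF_p ,$$
where $F_p$ denotes the first two components of $F$. The matrix equals $Q(v)+o(1)$, and $v'=o(1)$, so this linear system is uniformly exponentially stable. Initially $Y=O(1/\varepsilon)$, and a time of at least $c/\varepsilon$ passes before $\Sigma$ is reached. Therefore $Y=-Q^{-1}\partial_bF_p+o(1)$ from then on, which is the claim.

(ii) Fix a small ball around $\xi_*(2v_f)$ on which $\zeta\ge c$. Choose $T$ such that $X_0([T,\infty))$ lies in the concentric ball of half the radius. If $\beta_0$ is small, the planar vectors $X_\beta(T)-\xi_*(v_+(\beta))$ lie in a fixed closed disc that does not contain $0$.

Parametrize both solutions by $b$, starting from the value $\beta(\alpha)+o(1)$ that $\xi^1$ has at time $T$. Their difference $h(b)\in\mathbb R^2$ starts within $o(1)$ of the disc, and it solves
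$$\varepsilon\,\frac{dh}{db}=H(b)h,$$
where $H$ is the mean of $D_p(F_p/\zeta)$ over the segment joining the two points. The matrix $H$ is bounded, so $|h|\ge e^{-C/\varepsilon}$ on $\Sigma$. Outside an initial interval of length $o(1)$ we have $H=H_0+o(1)$, where $H_0(b)$ is the value of $Q/\zeta$ at $\xi_*(v_+(b))$ for $\alpha=\frac12$.

Let $\omega(b)$ be the mean angular velocity of the linear flow $e^{sH_0(b)}$. It is zero if the eigenvalues are real, and it is plus or minus their imaginary part otherwise. By Proposition 4.1(ii) we may assume that $|\omega|\ge c$ on $[0,\beta_0]$, with a fixed sign.

For a constant matrix, the angle swept out in time $s$ differs from $\omega s$ by at most $\pi$. Divide the $b$-interval into pieces of length $s\varepsilon$. For fixed $s$ and small $\varepsilon$, continuous dependence gives an error of at most $\pi+1$ on each piece outside the initial interval. Since $s$ is arbitrary, the lifted argument of $h$ on $\Sigma$ is
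$$\Theta(\alpha)=\frac1\varepsilon\Big(\int_{\beta(\alpha)}^{\Phi(v_f+r)}\omega(b)\,db+o(1)\Big).$$
The function $\Theta$ is continuous on $I$, and its oscillation tends to infinity as $\varepsilon\to0$. Hence $h$ takes every direction. $\square$

We now turn to the passage through the fold. Assume $v_f+2r<v_*$. For $-1\le v\le v_f+2r$ and $\varepsilon=0$, let $\Pi(v)$ be the generalized eigenspace of $DF(\xi_*(v))$ for the eigenvalues $0$ and $w_1$. This plane contains $\mathbf e(v)$ and $\xi_*'(v)$. The quantity $h_v=DV\cdot h$ and the $b$-component $h_b$ are coordinates on it. We have
$$DF\,h=(w_1h_v-\rho h_b)\,\mathbf e\quad\text{for }h\in\Pi(v),\qquad L\cdot\mathbf e=-1/\rho .\tag{4.3}$$
The first identity follows from $DF\,\xi_*'=0$ if $v\ne v_f$, and by continuity if $v=v_f$. For the second, differentiate $g=L\cdot F$ at the equilibrium in the direction $(h_v,h_b)=(0,1)$.

**Lemma 4.3.** *Given $\varkappa>0$, there are $d>0$, a neighbourhood $U$ of $\xi_*([-1,v_f+2r])$ and closed symmetric cones $\mathcal C(\xi)$, $\xi\in U$, such that the following holds for small $\varepsilon$.*

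*(i) Every vector in $\mathcal C(\xi)$ makes an angle at most $\varkappa$ with $\Pi(V(\xi))$. Every vector making an angle at most $d$ with this plane belongs to $\mathcal C(\xi)$.*

*(ii) Let $\xi(t)$ be a solution in $U$, and let $h'=H(t)h$ with $|H(t)-DF(\xi(t))|\le d$. Then the relation $h(t)\in\mathcal C(\xi(t))\setminus\{0\}$ is preserved as $t$ increases.*

*Proof.* Choose linear coordinates $(h^\Pi,h^s)$, continuous in $v$, in which $DF(\xi_*(v))$ is block diagonal with the blocks $\begin{pmatrix}w_1&-\mu\rho\\0&0\end{pmatrix}$ and $w_2$. For small $\mu>0$, the symmetric part of the first block exceeds $w_2$ uniformly. Hence for any small $\varkappa'>0$ the form $|h^s|^2-\varkappa'^2|h^\Pi|^2$ has a strictly negative derivative at its nontrivial zeros.

This strict inequality survives small perturbations of the matrix. We may therefore replace the coordinate change by a uniformly close smooth function of $v$. Its derivative along a solution is $O(|F|)$, which is small if $U$ and $\varepsilon$ are small. The cones on which the form is nonpositive have the stated properties. $\square$

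Take a jump, shift time so that it crosses $\Sigma$ at $t=0$, and put $P=-v'$. Its *descent* is its restriction to the maximal interval $[0,t_*)$ on which
$$P>0\qquad\text{and}\qquad g<\eta .$$

By Lemma 4.2(i) the velocity $\xi'$ lies in $\mathcal C$ at $t=0$. It remains there as long as $\xi\in U$. If $\varkappa$ and $U$ are small, then (4.3) and Proposition 3.2 show that during this time $|F|\le C_0(|P|+|b'|)$ and
$$P'=wP+\rho_1b',\qquad|g-\rho_2P|\le C_0|b'| .\tag{4.4}$$
Here $w,\rho_1,\rho_2$ are functions of $t$ close to $w_1,\rho,1/\rho$. In particular,
$$C_0^{-1}\le\rho_1,\rho_2\le C_0,\qquad|w|\le C_0r\ \text{ if }v\ge v_f-r,\qquad w\ge c\ \text{ if }v\le v_f-r .$$

On a descent we have $b>0$, because $b'\ge-\varepsilon b$. Hence $v\ge-C_0\eta$. By (4.4) we also have $|F|\le C_0(\eta+\varepsilon)$. For small $\eta$, the descent therefore never leaves $U$, and its distance from $\mathcal S$ is as small as we please.

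We shall use $u=v-1/m(0)$ and the slope $S=b'/P$. Note that $\Phi_\varepsilon'(v)=-u$ for $0\le v\le\bar v$. Differentiation gives
$$\zeta'=-\alpha N'(v)P-\sigma\zeta,\qquad g'=\varepsilon\zeta+\Phi_\varepsilon'(v)P,\qquad S'=-\varepsilon\alpha N'(v)-(\sigma+w)S-\rho_1S^2 .\tag{4.5}$$
Thus there is $t_0\le t_*$ with $\zeta>0$ on $[0,t_0)$ and $\zeta<0$ on $(t_0,t_*)$. At $t=0$ we have $S=r+o(1)$ and $c\varepsilon\le P\le C\varepsilon$. The last equation in (4.5) then gives $S\le C_0r$ on the whole descent. If $r$ is small, (4.4) yields
$$C_0^{-1}P\le g\le C_0P\qquad\text{on }[0,t_0).\tag{4.6}$$

**Lemma 4.4.** *(i) Every descent ends in exactly one of the following ways.*

- *It **escapes**: $t_*<\infty$, and at $t_*$ we have $g=\eta$, $g'>0$, $P>0$ and $u<0$.*
- *It **turns**: $t_*<\infty$, and at $t_*$ we have $P=0$, $P'<0$ and $v>0$.*
- *It **converges**: $t_*=\infty$, and $\xi$ tends to $0$ or to an equilibrium with $v=v_c+o(1)$.*

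*A descent that does not escape stays within $o(1)$ of $\mathcal S$.*

*(ii) If the descent does not escape, then $\alpha\le\frac12+o(1)$. If it reaches $u=0$, then $\alpha\ge\frac12-o(1)$.*

*(iii) If it does not escape, then $S\le-c$ wherever $v\le v_f-r$.*

*Proof.* (i) Whenever $g\ge\sqrt\varepsilon$ we have $P\ge c\sqrt\varepsilon$, and hence $dg/d(-u)\le C\sqrt\varepsilon+\max\{0,-u\}$. It follows that
$$g\le C\sqrt\varepsilon\qquad\text{as long as }u\ge-\varepsilon^{1/3}.\tag{4.7}$$
If $g$ ever reaches $\varepsilon^{1/3}$, then $u<-\varepsilon^{1/3}$ at that time. From then on $P\ge cg$ and $g'\ge c\varepsilon^{2/3}$, so the descent escapes. Otherwise $g$, $P$ and $F$ are $o(1)$ throughout, and the descent stays within $o(1)$ of $\mathcal S$.

In the latter case suppose first that $t_*<\infty$, so that $P(t_*)=0$. Since $F\ne0$, we have $b'(t_*)\ne0$. Then (4.4) gives $P'(t_*)\ne0$, so both numbers are negative. If $v(t_*)\le0$, then $b\le g\le C_0|b'|\le C_0\varepsilon b$, which is impossible.

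If $t_*=\infty$, then $v$ and $b$ are eventually monotone, so $\xi$ tends to an equilibrium. There $v=m(0)R$ and $\sigma b=aN(v)$. Hence $v=0$ or $v=2(1-\alpha)/m(0)$.

(ii) Suppose that the descent does not escape. Then $b=\Phi(v)+o(1)$, and (4.1) holds up to $o(1)$. Since $\zeta\to0$ as $t\to t_0$, the variable $v$ decreases to $v_c+o(1)$ while $b$ increases. This forces $v_c\ge v_f-o(1)$.

If the descent reaches $u=0$, the same approximations hold up to that time, by (4.7). Then $b$ decreases once $v<v_c-o(1)$. Since $\Phi$ has its strict maximum at $v_f$, this forces $v_c\le v_f+o(1)$.

(iii) In the region $v\le v_f-r$ we have $w\ge c$. For a small fixed $c'>0$, (4.5) shows that the inequality $S\ge-c'$ persists once it holds. It implies $P'\ge cP/2$, so the descent can neither turn nor converge. $\square$

We define the *final value* $\ell$ of a descent as $0$ if it escapes, and as $\lim_{t\to t_*}v(t)$ otherwise.

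**Lemma 4.5.** *If a descent reaches $u=0$, then $t_0\le C/\varepsilon$, and the descent spends a time of at most $C\varepsilon^{-1}\log(1/\varepsilon)$ in the region $v\ge v_f-r$.*

*Proof.* *Step 1: $P\ge c\varepsilon$ on $[0,t_0)$.* By (4.6) it suffices to bound $g$ from below. Put $u_0=\max\{u(t_0),0\}$. The first equation in (4.5) gives
$$\zeta\ge c(u-u_0)\qquad\text{for }u\ge u_0 .$$
For $u>2u_0$ we obtain $g'\ge u(c\varepsilon-Cg)$. Hence there is $\theta_0>0$ with $g\ge\theta_0\varepsilon$ for $u\ge2u_0$. If $u_0=0$ we are done, because $g'\ge0$ when $u\le0$ and $t<t_0$.

Now let $u_0>0$. Suppose that $g$ first takes the value $\theta\varepsilon$ at a time $t_1<t_0$, where $\theta<\theta_0/2$. Then $u(t_1)\le2u_0$ and $g'(t_1)\le0$. This implies $\zeta(t_1)\le C\theta u_0$, and hence $u(t_1)-u_0\le C\theta u_0$. On $[t_1,t_0]$ the function $\zeta$ decreases and $(g^2)'\le C\varepsilon\zeta P$. Therefore
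$$g(t_0)\le\theta\varepsilon+C\theta\sqrt\varepsilon\,u_0\le C\theta(\varepsilon+u_0^2).$$

On the other hand, $b$ decreases after $t_0$. When $u=0$ we have $|\zeta|\le Cu_0$, and thus $g\ge-C\varepsilon u_0$ by (4.4). Comparing the values of $b$ at these two times gives
$$g(t_0)\ge\tfrac12u_0^2-C\varepsilon u_0 .$$
For small $\theta$ the two estimates yield $u_0^2\le C\theta\varepsilon+C\varepsilon^2$.

Finally, integrating $g'\ge-uP$ from $u=2u_0$ gives $\theta\varepsilon=g(t_1)\ge\theta_0\varepsilon-2u_0^2$. This is a contradiction for a small fixed $\theta$. Thus $P\ge c\varepsilon$ on $[0,t_0)$, and so $t_0\le C/\varepsilon$.

*Step 2: the time after $t_0$.* In the region $v\ge v_f-r$ we have $|w|\le C_0r$. If $|S|$ exceeds a suitable multiple $C_0r$, then $|S|'\ge cS^2$ from that time on, so only a bounded time remains. Before this happens we have $P'\ge-CP$ and, for small $r$,
$$|\zeta|'=P\big(\alpha v-(1-\alpha)|S|\big)\ge C_0^{-1}P\ge\varepsilon|\zeta| .$$
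Step 1 gives $|\zeta(t_0+1)|\ge c\varepsilon$, and afterwards $|\zeta|$ grows at least like $e^{\varepsilon t}$. Since $\zeta$ is bounded, the claim follows. $\square$

The next lemma shows that the exponentially small displacement (4.2) decides how a descent ends.

**Lemma 4.6.** *Let $\delta$ be small. Let $\xi^0,\xi^1$ be two descents for the same $\alpha$ which satisfy (4.2), and suppose that $\xi^0$ has its final value in $[\delta,2\delta]$. For the plus sign in (4.2), $\xi^1$ escapes. For the minus sign, its final value is at least $3\delta$.*

*Proof.* We regard both descents as functions of $v$, and put $\Delta(v)=b^1(v)-b^0(v)$ on their common range.

*Step 1: the chord $\xi^1(v)-\xi^0(v)$ lies in $\mathcal C\setminus\{0\}$.* Fix $d'>0$ small compared with $d$ and $r$. Take $\eta$ so small that chords between points with equal $v$ are shorter than $d'$, while all chords of length $d'$ between points of descents lie in $\mathcal C$. This is possible because $\mathcal S$ is a $C^1$ curve tangent to $\Pi$.

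Suppose the claim fails for some $v$, and follow both points backward in time. By Lemma 4.3(ii), their difference stays outside $\mathcal C\setminus\{0\}$ while its length is at most $d'$. Hence the length never reaches $d'$.

When the first of the two points arrives at $\Sigma$, their difference is the sum of the vector (4.2) and, up to sign, a chord of an initial piece of one descent. By Lemma 4.2(i), the latter is zero or makes an angle $O(d')+o(1)$ with the line spanned by $\xi_*'(v_f+r)$. The vectors $\mathbf e$ and $\xi_*'$ form a basis of $\Pi(v_f+r)$. So the sum belongs to $\mathcal C\setminus\{0\}$, a contradiction.

*Step 2: an equation for $\Delta$.* By Step 1 and (4.3), the function $\Delta$ never vanishes, and
$$P^1-P^0=\rho_3\Delta\qquad\text{with }C_0^{-1}\le\rho_3\le C_0 .\tag{4.8}$$
At the top of the common range we have $\Delta=\pm(r+o(1))\nu$. At equal values of $v$, the two values of $b'$ differ by $-\sigma\Delta$. Since $d\Delta/d(-v)=S^1-S^0$, we obtain
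$$\frac{d\log|\Delta|}{d(-v)}=-\frac{\sigma+\rho_3S^0}{P^1}=-\frac{\sigma+\rho_3S^1}{P^0}.\tag{4.9}$$

*Step 3: growth of $\Delta$.* Suppose that $\xi^1$ reaches $v=3\delta$. In the case of the plus sign, suppose also that it does not escape. We derive a contradiction.

By (4.8), one descent $\xi^j$ has the smaller speed $P^j$ throughout. On $v\ge v_f-r$ we use the version of (4.9) that contains $S^j$. It is bounded below by $-(\varepsilon+C\,\mathbf 1_{\{\zeta^j>0\}})/P^j$. Since $|dv|/P^j$ is the time element of $\xi^j$, Lemma 4.5 and (4.2) give
$$\log|\Delta(v_f-r)|\ge-C/\varepsilon .$$

On $[3\delta,v_f-r]$ the first version of (4.9) is at least $c/P^1$, by Lemma 4.4(iii). A descent that does not escape satisfies $b=\Phi(v)+o(1)$ and $b'\ge-\varepsilon b$. It therefore needs a time of at least $\varepsilon^{-1}(\log(1/\delta)-C)$ to traverse this interval. This applies to $\xi^1$ for the plus sign. For the minus sign it applies to $\xi^0$, and $\xi^1$ is slower. In both cases
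$$\log|\Delta(3\delta)|\ge\frac{c\log(1/\delta)-C}\varepsilon .$$
We fix $\delta$ so that the numerator is positive. For small $\varepsilon$ this contradicts the boundedness of $\Delta$.

*Step 4: conclusion.* For the plus sign we have $P^1>P^0>0$ on the common range. Thus $\xi^1$ can neither turn nor converge at a value $v\ge3\delta$, and by Step 3 it escapes. For the minus sign, $\xi^1$ does not reach $3\delta$, by Step 3. It cannot escape at a larger value of $v$, because there $g^1=g^0+\Delta<\eta$. $\square$

We also require $3\delta<v_\flat$. Our last lemma shows that a turn is followed by a new jump.

**Lemma 4.7.** *Suppose that a descent turns with final value $\ell\in[\delta,2\delta]$, and put $\beta=\Phi(\ell)$. Then the solution stays within $o(1)$ of $\overline{X_\beta}$ until it next meets $\{v=v_\flat\}$. It crosses this set transversally at a point $X_\beta(0)+o(1)$.*

*Proof.* The turning point is $\xi_*(\ell)+o(1)$. Take a small ball in $U$ around $\xi_*(\ell)$, with a radius depending only on $\delta$. By (4.1) and (4.4), the solution satisfies $v'\ge0$ and $v''\ge c_\delta(v'+\varepsilon)$ in this ball, for some $c_\delta>0$. It therefore leaves the ball after a time $O(\log(1/\varepsilon))$, during which $b$ changes by $o(1)$.

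The exit time tends to infinity as $\varepsilon\to0$. Hence every limit of points of this piece has a backward orbit, for $\varepsilon=0$, that stays in the ball, lies in the plane $b=\beta$ and satisfies $v\ge\ell$. Such a point lies on $\overline{X_\beta}$. The remainder of the claim follows from continuous dependence on a bounded time interval. $\square$

## 5. Proof of Theorem 2.1 and Theorem 3.3

*Proof of Theorem 3.3.* The eigenvalues of $DF(0)$ are $1-\lambda$, $-\lambda$ and $-\sigma$. We follow the branch of the one-dimensional unstable manifold of $0$ on which $v$ is initially positive. It depends continuously on $(\varepsilon,\alpha)$ and equals $X_0$ for $\varepsilon=0$. From its first crossing of $\{v=v_\flat\}$ it is therefore a jump from level $0$. Let $\ell_1(\alpha)$ be the final value of its descent.

*Step 1: continuity.* We claim that $\min\{\ell,3\delta\}$ is continuous in $\alpha$ for any continuous family of jumps.

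By Lemma 4.4(i), escaping and turning are open conditions, and $\ell$ is continuous at a turn. Suppose that a descent converges to $0$. Then nearby descents reach arbitrarily small values of $v$, so their final values are small. Finally, suppose that it converges to the other equilibrium. Then nearby descents remain in $\{v>v_f-r\}$ for longer than the bound in Lemma 4.5. They do not reach $u=0$, so they do not escape and have $\ell>3\delta$. This proves the claim.

*Step 2: proof of (i) and (iii).* We construct compact intervals $I_0\supset I_1\supset\dots$ with the following property:

$(\mathrm H_n)$ For $\alpha\in I_{n-1}$, the first $n-1$ descents of the orbit turn, with final values in $[\delta,2\delta]$. The $n$-th jump depends continuously on $\alpha$. The final value $\ell_n$ of the $n$-th descent takes on $I_{n-1}$ both the value $0$ and a value $\ge3\delta$.

By Lemma 4.4(ii), the first descent escapes for $\alpha=\frac{1+r}2$, and it does not reach $u=0$ for $\alpha=\frac{1-r}2$. Thus $(\mathrm H_1)$ holds.

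Assume $(\mathrm H_n)$. Let $\alpha_n$ be a relative boundary point of $\{\ell_n>0\}$ in $I_{n-1}$. By Step 1 we have $\ell_n(\alpha_n)=0$. The $n$-th descent does not escape at $\alpha_n$, because escaping is an open condition. It does not turn, because turns have $\ell>0$. Hence it converges to $0$, and the orbit is homoclinic. The function $v$ crosses $v_\flat$ upward once in each of the $n$ jumps and downward once in each descent. So $\{v>v_\flat\}$ has exactly $n$ components.

By Step 1 there is also a compact interval $I_n\subset I_{n-1}$ with $\ell_n(I_n)=[\delta,2\delta]$. For $\alpha\in I_n$ the $n$-th descent turns. By Lemma 4.7 it is followed by a jump from level $\Phi(\ell_n(\alpha))$, which depends continuously on $\alpha$ by transversality.

Since $I_n\subset I_1$, we have $\ell_1\in[\delta,2\delta]$ on $I_n$. Hence $\alpha=\frac12+o(1)$ there, by Lemma 4.4(ii). We apply Lemma 4.2(ii) and Lemma 4.6, taking the first jump as $\xi^0$ and the $(n+1)$-st jump as $\xi^1$. They show that $\ell_{n+1}$ takes on $I_n$ both the value $0$ and a value $\ge3\delta$. This is $(\mathrm H_{n+1})$. The lemmas involve only these two jumps, so the required smallness of $\varepsilon$ does not depend on $n$.

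Since $\alpha_n\in I_{n-1}\setminus I_n$, the numbers $\alpha_n$ are pairwise different. Claim (iii) follows from Lemma 4.4(ii), applied to the last descent.

*Step 3: proof of (ii).* Along a homoclinic orbit we have $b=a(\sigma+\partial)^{-1}N(v)\ge0$. Hence $v>0$ by Proposition 3.2(iv). By Lemmas 4.2, 4.4 and 4.7, the whole orbit lies within $o(1)$ of the compact set
$$\mathcal Z=\xi_*([0,2v_f])\cup\bigcup_{0\le\beta\le\beta_0}X_\beta .$$
Proposition 4.1(iii) gives $v\le\frac34\sqrt\pi+o(1)<\bar v$. The truncation is therefore inactive, and (3.3) holds.

By (3.1), the bounded function $E=(1-\lambda)v-v'$ satisfies $E=\mathcal T_1(vE)$. The norm of $\mathcal T_1$ on $L^\infty$ is at most a constant $C_1$ independent of $\varepsilon$ and $\alpha$. On $\mathcal Z$ we have $v/2-v'>0$ wherever $v>0$. For small $\varepsilon$ it follows that $E>0$ wherever $v\ge1/(2C_1)$. The negative part of $E$ thus satisfies
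$$\|E_-\|_\infty\le C_1\|vE_-\|_\infty\le\tfrac12\|E_-\|_\infty ,$$
so $E\ge0$. $\square$

*Proof of Theorem 2.1.* The orbits from Theorem 3.3 solve (3.2). For $\varepsilon>0$ the origin is a hyperbolic equilibrium with the eigenvalues $1-\lambda$, $-\lambda$, $-\sigma$. Hence $v$ has the decay required in Proposition 3.1. That proposition provides admissible profiles $\varphi_n$ with exponents $\tau_n=2+\alpha_n\varepsilon$. Claims (ii)–(iv) follow from the corresponding statements in Theorem 3.3. $\square$

## 6. Appendix A - The limit problem $\lambda=1/2$

In this section $\varepsilon=0$. Formula (3.4) becomes
$$\sqrt\pi\,m(w)=\frac1{\frac12+w}+\sum_{j\ge0}\frac{e_j}{j+\frac12-w},\qquad e_j=\frac{j+\frac32}{j+1}\,d_j ,\tag{6.1}$$
with $e_0=\frac32$, $e_1=\frac58$ and $e_2=\frac7{16}$. Moreover $m(0)=2\sqrt\pi$ and $m(1)=0$.

**Proposition 6.1.** *(i) $\operatorname{Re}m(1+i\omega)\le\frac{61}{48\sqrt\pi}$ for all $\omega\in\mathbb R$.*

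*(ii) $\operatorname{Im}m(i\omega)>0$ for all $\omega>0$, and $m'(0)>0$.*

*Proof.* (i) Put $y_1=\omega^2/(\frac14+\omega^2)$ and $y_3=\omega^2/(\frac94+\omega^2)$. We subtract $m(1)=0$ term by term in (6.1). The terms with $j\ge3$ then have nonpositive real parts. Hence
$$\sqrt\pi\operatorname{Re}m(1+i\omega)\le\big(3-\tfrac54\big)y_1-\big(\tfrac23+\tfrac7{24}\big)y_3=\tfrac{19}{24}y_1+\tfrac{23}{24}(y_1-y_3).$$
The claim follows from $y_1\le1$ and $y_1-y_3\le\frac12$.

(ii) The product formula for the Gamma function gives
$$\arg m(i\omega)=\sum_{j\ge1}\Big(\arctan\frac\omega{j+\frac12}-\arctan\frac\omega{j+1}\Big),$$
because the term $j=0$ cancels against the rational factor in (3.4). For $\omega>0$ this alternating series lies in $(0,\frac\pi2)$. Its derivative at $\omega=0$ is positive. $\square$

*Proof of Proposition 4.1(i),(ii).* Consider the linearization of (3.5) at $\xi_*(v)$ with fixed $b$. If the variation of $v$ vanishes identically, then the variations of $p_-$ and $p_+$ are multiples of $e^{-t/2}$ and $e^{t/2}$ with sum zero, so they vanish too. Thus $DV$ is nonzero on every eigenvector of $Q(v)$.

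For $v\le0$ the eigenvalues are $\pm\frac12$. Let $0<v<\bar v$. The proof of Proposition 3.2 shows that the linearized system has exactly one solution in $e^tL^2$ for each initial value, and that this solution is given by the linearized flow. Inserting exponentials, we find that the eigenvalues of $Q(v)$ are precisely the roots of
$$v\,m(w)=1,\qquad\operatorname{Re}w<1 .\tag{6.2}$$

By (6.1), $m$ is strictly convex on $(-\frac12,\frac12)$, tends to $+\infty$ at both ends, and satisfies $m\ge4/\sqrt\pi>m(0)/2$ there. Let $1/v_*$ be its minimum on this interval. Since $m'(0)>0$, the minimum is attained at a negative point, and $v_f<v_*<2v_f$.

For $0<v<v_*$ equation (6.2) therefore has two real roots $w_2<w_1$. We have $w_2<0$, and $w_1$ has the sign of $\Phi'(v)=v_f-v$. The quotient $\rho=w_1/\Phi'$ tends to $m(0)^2/m'(0)>0$ as $v\to v_f$. This proves (i).

For $v>v_f$ there are no roots on the imaginary axis, by Proposition 6.1(ii). By continuity, both eigenvalues remain in the left half-plane. For $v=2v_f$ equation (6.2) reads $m(w)=\sqrt\pi$. It has no root in $(-\frac12,\frac12)$. By (3.4) we have $m\le0$ on $[-1,-\frac12)\cup(\frac12,1)$ and $m<\sqrt\pi/2$ on $(-\infty,-1)$. So the eigenvalues are not real. $\square$

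*Proof of Proposition 4.1(iii).* *Step 1: the planar systems have no periodic orbits and no orbits homoclinic to the saddle.* On such an orbit we have $v=\mathcal A\mathcal K_0(\beta+N(v))$ and $\int N(v)v'\,dt=0$. In the periodic case Parseval's formula turns the last identity into
$$\sum_\omega\omega\operatorname{Im}m(i\omega)\,\big|\widehat{N(v)}(\omega)\big|^2=0 .$$
In the homoclinic case we obtain the corresponding integral for the exponentially decaying function $N(v)-N(v_-)$. By Proposition 6.1(ii), $N(v)$ is constant in both cases. Then the orbit is an equilibrium.

Consequently, by the Poincaré–Bendixson theorem, $X_\beta$ converges to the sink whenever it is bounded.

*Step 2: continuation in $\beta$.* Let $\mathcal B$ be the set of all $\beta\in(0,b_f)$ such that $X_\beta$ converges to the sink and satisfies $0<v\le\bar v$ and $|v'|\le v/2$.

For $\beta$ close to $b_f$, both equilibria lie on a local centre manifold of $\xi_*(v_f)$. Its intersection with $\{b=\beta\}$ is a locally invariant curve, parametrized by $v$. The short arc between the two equilibria is $X_\beta$, and $v'$ is small on it. Hence $\mathcal B\ne\emptyset$.

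Let $\beta\in\mathcal B$. Then $v(t+s)^2\ge v(t)^2e^{-|s|}$. Inserting this into $v=\mathcal A\mathcal K_0(\beta+v^2/2)$ and using (6.1), we obtain
$$v\ge\frac{v^2}{2\sqrt\pi}\Big(\frac23+\sum_{j\ge0}\frac{d_j}{j+1}\Big)=\frac{4v^2}{3\sqrt\pi}.$$
Thus $v\le\frac34\sqrt\pi<\bar v$. Furthermore, the functions $E^\pm=v/2\pm v'\ge0$ satisfy
$$E^+=\mathcal K_0(\beta+vE^+),\qquad E^-=\mathcal A\mathcal K_1(\beta+vE^-).\tag{6.3}$$
So they are bounded below by positive constants. Since the orbit connects a hyperbolic saddle to a sink, it depends continuously on $\beta$, uniformly in $t$. Therefore $\mathcal B$ is open.

Now let $\beta\in[0,b_f)$ be a limit of points of $\mathcal B$. Then $X_\beta$ is a locally uniform limit of uniformly bounded orbits. It satisfies $0\le v\le\frac34\sqrt\pi$ and $E^\pm\ge0$. By Step 1 it converges to the sink, and the convolution equation gives $v>0$. Hence $\mathcal B=(0,b_f)$, and the same conclusions hold for $\beta=0$.

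Finally, for $\beta=0$ equation (6.3) shows that either $E^->0$ or $E^-\equiv0$. The latter is impossible for a bounded positive $v$. $\square$

## 7. Appendix B - Proof of Proposition 3.1 and Proposition 3.2

*Proof of Proposition 3.1.* Put $A(q)=q^\lambda v(\log q)$ and $B(q)=A(q)/q$.

*Step 1: $B$ is completely monotone.* The operator $\mathcal K_0$ raises Hölder exponents by any amount less than $1-\lambda$. Hence (3.3) shows that $v$ is smooth with bounded derivatives. We have
$$(-1)^jB^{(j)}(q)=q^{\lambda-1-j}E_j(\log q),\qquad E_j=\prod_{i=1}^j(i-\lambda-\partial)\,v .$$
By (3.1) and Leibniz' rule for $B^2$,
$$E_j=\frac12\,\mathcal T_j\Big(\sum_{i=0}^j\binom jiE_iE_{j-i}\Big).$$
By assumption $E_1\ge0$. Since $E_1=\mathcal T_1(vE_1)$ and $E_1\not\equiv0$, we get $E_1>0$.

Let $j\ge2$ and assume that $E_i\ge0$ for all $i<j$. Then the negative part $h$ of $E_j$ satisfies $h\le\mathcal T_j(vh)$. Choose a compact interval outside which $v\,\|\mathcal T_1\|\le\frac12$, and let $\theta$ be the maximum of $h/E_1$ on it. The function $z=(h-\theta E_1)_+$ vanishes on this interval and satisfies
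$$z\le\mathcal T_j(vz)\le\tfrac12\|z\|_\infty .$$
Thus $h\le\theta E_1$ on $\mathbb R$. If $\theta>0$, it follows that
$$h\le\theta\,\mathcal T_j(vE_1)<\theta\,\mathcal T_1(vE_1)=\theta E_1$$
everywhere, contrary to the choice of $\theta$. So $E_j\ge0$, and the claim follows by induction.

*Step 2: construction of $\varphi$.* Put $G(q)=q^{2\lambda}b(\log q)/a$. The second equation in (3.2) gives
$$qG'-(1+a)G=\tfrac12A^2,\qquad\frac{G(q)}{q^2}=\frac12\int_0^1s^{-a}B(sq)^2\,ds .\tag{7.1}$$
Hence $G'/q=(1+a)G/q^2+B^2/2$ is completely monotone.

The bounded function $z=(2\lambda+\partial)(b+v^2/2)$ equals $q^{2-2\lambda}G''$. The first equation in (3.2) gives $(\lambda+\partial)v=\mathcal K_0z$, that is,
$$A'=\mathcal IG'',\qquad\text{where }\ \mathcal IH(q)=\frac1{\Gamma(1-\lambda)}\int_0^\infty y^{-\lambda}H(q+y)\,dy .$$
Differentiating the first identity in (7.1), we obtain
$$G''=a\,G'/q+B\cdot\mathcal IG'' .\tag{7.2}$$

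In terms of $z$ this reads $z=z_0+v\mathcal K_0z$, with $z_0$ bounded. Since $v\to0$ at $+\infty$, the map $z\mapsto v\mathcal K_0z$ is a contraction for the norm $\sup_te^{-\Lambda(t_1-t)_+}|z(t)|$, provided first $t_1$ and then $\Lambda$ are chosen large. Thus $G''$ is the sum of the Neumann series for (7.2). Every term of this series is completely monotone, and hence so is $G''$.

We have $G''(\infty)=0$ and $G'(0+)=A(0+)=0$. Moreover $\mathcal I$ maps $e^{-qx}$ to $x^{\lambda-1}e^{-qx}$. By Bernstein's theorem there is therefore a measure $\varphi\ge0$ on $(0,\infty)$ with
$$G''=\int x^2e^{-qx}\,\varphi(dx),\qquad G'=\int x(1-e^{-qx})\,\varphi(dx),\qquad A=\int x^\lambda(1-e^{-qx})\,\varphi(dx).$$
Now $G'/q$ is the Laplace transform of $M$, and $BA'$ is the Laplace transform of $J$. So (7.2) says that $\varphi$ has a density which satisfies (2.1).

The support of $\varphi$ is unbounded, since otherwise $J$ would be positive just to the right of its supremum. Hence $M>0$, and (2.1) gives $\varphi>0$ a.e.

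*Step 3: condition (P2).* Equation (2.1) can be written as
$$(x^aM)'=-x^{a-1}J .\tag{7.3}$$
The decay of $v$ at $+\infty$ and (7.1) give $G'(q)\le Cq^a$. Therefore $M(x)\le CG'(1/x)\le Cx^{-a}$. So $x^aM$ is positive, nonincreasing and bounded, which proves (P2).

*Step 4: condition (P1).* Let $\mu_k=\int_0^\infty x^k\varphi\,dx$. The decay of $v$ at $-\infty$ means that $A(q)=O(q^\theta)$ as $q\to0$, for every $\theta<1$. Together with Step 3, this gives $\mu_k<\infty$ for $1+a<k<1+\lambda$. In particular $x^aM\to0$ at infinity. Integrating (7.3) and using Tonelli's theorem, we obtain for every $k>1+a$ the following identity in $[0,\infty]$:
$$(k-1-a)\,\mu_k=\frac12\iint\big[(y+z)^k-y^k-z^k\big](yz)^\lambda\varphi(y)\varphi(z)\,dy\,dz .$$
The right-hand side is at most $C_k\,\mu_{k/2+\lambda}^2$ for $k\le2$, and at most $C_k\,\mu_{1+\lambda}\mu_{k-1+\lambda}$ for $k\ge2$. Taking $k=1+\lambda$, then $k=2$, and then increasing $k$ in steps of $1-\lambda$, we see that all these moments are finite.

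For integers $k\ge3$ the identity reads
$$(k-1-a)\,\mu_k=\frac12\sum_{j=1}^{k-1}\binom kj\mu_{j+\lambda}\,\mu_{k-j+\lambda}.$$
For $\Lambda\ge1$ put
$$Y_n(\Lambda)=\max_{2\le k\le n}\frac{k^3\mu_k}{k!\,\Lambda^{k-2}} .$$
Hölder's inequality gives $\mu_{j+\lambda}\le2Y_n\Lambda^{j+\lambda-2}j!\,j^{-2}$ for $2\le j\le n-1$. We insert this bound, treat the terms $j=1$ and $j=k-1$ separately, and use $\sum_jj^{-2}(k-j)^{-2}\le Ck^{-2}$. The result is
$$Y_n\le\max\big\{4\mu_2,\ C\big(\Lambda^{\lambda-1}Y_n+\Lambda^{2\lambda-2}Y_n^2\big)\big\},$$
with $C$ independent of $n$ and $\Lambda$.

Hence there is $\Lambda_0$, independent of $n$, such that $Y_n(\Lambda)\ne8\mu_2$ for $\Lambda\ge\Lambda_0$. The function $Y_n$ is continuous and equals $4\mu_2$ for large $\Lambda$. So $Y_n(\Lambda_0)<8\mu_2$ for all $n$. Thus $\mu_k\le C\Lambda_0^kk!$, which proves (P1). $\square$

*Proof of Proposition 3.2.* *Step 1: existence and uniqueness.* Let $\mathcal H=e^tL^2(0,\infty)$. Solving the three linear differential equations in (3.5) turns the system into
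$$v=\mathcal L\,\xi(0)+\mathcal WN(v),$$
where $\mathcal L:\mathbb R^3\to\mathcal H$ and $\mathcal W:\mathcal H\to\mathcal H$ are bounded linear operators. They depend continuously on $(\varepsilon,\alpha)$ in norm.

For $\varepsilon=0$, the operator $e^{-t}\mathcal We^t$ is the compression to $(0,\infty)$ of the Fourier multiplier $m(1+i\omega)$. Since $\frac79\cdot\frac{61}{48}=\frac{427}{432}<1$, Proposition 6.1(i) provides $\theta<1$ such that
$$\bar v\,\langle\mathcal Wz,z\rangle\le\theta\|z\|^2\qquad\text{for all }z\in\mathcal H$$
and all small $\varepsilon$. Put $\mathcal M=\frac{\bar v}2\mathcal W$. Then $1-\mathcal M$ is invertible, and
$$\|(1-\mathcal M)z\|^2\ge\|\mathcal Mz\|^2+(1-\theta)\|z\|^2 .$$
Hence $\|(1-\mathcal M)^{-1}\mathcal M\|<1$, uniformly in the parameters. The equation is equivalent to
$$v=(1-\mathcal M)^{-1}\mathcal L\,\xi(0)+(1-\mathcal M)^{-1}\mathcal M\big(2N(v)/\bar v-v\big).$$
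The function $2N(v)/\bar v-v$ has Lipschitz constant $1$, so the contraction principle gives a unique solution.

The same argument shows that
$$h=z+\mathcal W(\chi h)\tag{7.4}$$
has a unique solution for every $z\in\mathcal H$ and every measurable $\chi$ with $0\le\chi\le\bar v$, and that $\|h\|\le C\|z\|$.

*Step 2: regularity.* We may assume $\lambda\le\frac35$. The kernel of $e^{-t}\mathcal We^t$ is dominated by a convolution kernel in $L^1\cap L^{4/3}$. This operator therefore maps $L^2$ to $L^4$, and $L^4$ to $C_b$, continuously in the parameters. Hence the estimate for (7.4) also holds in $\mathcal H_1=e^t(L^2\cap C_b)$. Applying it to differences of solutions shows that $v\in\mathcal H_1$ is Lipschitz in $\xi(0)$ and continuous in $(\varepsilon,\alpha)$.

By dominated convergence, the solution of (7.4) depends continuously in $\mathcal H_1$ on the parameters and on $\chi$, where $\chi$ converges pointwise. Difference quotients of $v$ with respect to $\xi(0)$ solve (7.4), with coefficients that converge pointwise to $N'(v)$. Thus $v$ is $C^1$ in $\xi(0)$. Its partial derivatives $h$ solve (7.4) with $\chi=N'(v)$, and they are continuous in $(\xi(0),\varepsilon,\alpha)$.

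The kernel $k$ is smooth on $(0,\infty)$. Its $i$-th derivative is $O(s^{-\lambda-i})$ at $0$ and $O(e^{-(2-\lambda)s})$ at infinity. The integral in (3.5) therefore raises local Hölder exponents by $\frac3{10}$. Since $N'$ is Lipschitz, four iterations show that $v$ and $h$ are bounded in $C^{1,1/5}([0,1])$, locally uniformly in $(\xi(0),\varepsilon,\alpha)$. By the Arzelà–Ascoli theorem, they are continuous with values in $C^1([0,1])$.

We define $V(\xi(0))=v(0)$. Uniqueness and translation invariance give $v(t)=V(\xi(t))$. Substituting this into the first line of (3.5) defines $F$. This proves (i) and (ii).

*Step 3: claims (iii) and (iv).* Put $\bar k(s)=\int_s^\infty k$. We solve the first two equations in (3.5) for $p_-$ and $p_+$, and integrate by parts in the last one. This gives
$$-m(0)\,g=v-m(0)R=-\frac{p_-'}\lambda+\frac{p_+'}{1-\lambda}+\int_0^\infty\bar k(s)\,R'(t+s)\,ds .$$
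Here $R'(t+s)=D_\xi R(s;\xi(t))\,F(\xi(t))$, where $R(s;\xi)$ belongs to the solution with initial value $\xi$. By Step 2, $D_\xi R(s;\xi)$ is continuous in $(\xi,\varepsilon,\alpha)$ and bounded by $Ce^s$. Since $\bar k(s)\le Ce^{-(2-\lambda)s}$, claim (iii) follows.

On an orbit that is bounded on $\mathbb R$, we have
$$p_-=c_-(\lambda+\partial)^{-1}R,\qquad p_+(t)=c_0\int_0^\infty e^{-(1-\lambda)s}R(t+s)\,ds .$$
Together with (3.4), this gives (iv). $\square$
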